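# Permanent desynchronization above the linear threshold in coupled Bernoulli maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bernoulli maps $x\mapsto rx \bmod 1$, coupled in pairs or on a ring with interactions decaying as a power $\alpha$ of the distance. Linear analysis predicts synchronization above a coupling $\varepsilon_l$. Simulations have suggested a larger threshold for long chains, and later work attributed the difference to slow transients. We prove that for slopes near one the desynchronization is permanent, and we locate its threshold. For two maps we give an explicit trapping region. For a ring of fixed length $L\ge5$ and any $\alpha>0$, the synchronized basin converges to a half-space as $r\to1$, and the probability of ever synchronizing crosses one half at $\varepsilon\sim\varepsilon_l\log_2[1/(r-1)]$. When the thermodynamic limit is taken first, with $0\le\alpha<1$, the coupling above which uniform random data always synchronize is $(r-1)\{\log_2[1/(r-1)]+O(1)\}$ for most slopes near one. The lower bound holds for all slopes near one.

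## 1. Introduction

Identical chaotic units can settle on a common orbit when they are coupled strongly enough [1]. The usual test is the sign of the transverse Lyapunov exponent $\lambda_T$, which vanishes at a coupling $\varepsilon_l$. This test is local. If the map is discontinuous, nearby units may fall on opposite sides of the jump and be thrown apart, so $\lambda_T<0$ need not suffice.

A standard setting for this question is

$$x_i^{t+1}=(1-\varepsilon)f(x_i^t)+\varepsilon\sum_jK_{ij}f(x_j^t),\qquad f(x)=rx \bmod 1,\tag{1}$$

with $x_i^t\in[0,1)$. The sites form a ring of odd length $L=2L'+1$. We set $K_{ii}=0$, and $K_{ij}=d^{-\alpha}/\eta$ for sites at distance $d$, where $\eta=2\sum_{d=1}^{L'}d^{-\alpha}$. For two maps, $K_{12}=K_{21}=1$. The order parameter is

$$S(t)=\frac1L\sum_i|x_i^t-\bar x^t|,$$

where a bar denotes the average over sites. An orbit *synchronizes* if $S(t)\to0$. We write $\langle S\rangle_T$ for the average of $S$ up to time $T$.

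Anteneodo et al. [2] computed $\varepsilon_l$. Cencini and Torcini [3] observed that above $\varepsilon_l$ the synchronization time can grow exponentially with $L$, as in stable chaos [4]. They conjectured that taking $L\to\infty$ before the long-time limit gives a threshold $\varepsilon_{nl}>\varepsilon_l$, and they saw signs of a discontinuous transition. For two maps they always found $\varepsilon_l$, and they expected to recover it at every fixed $L$. Pereira, Pinto and Lopes [5] then argued, by periodic-orbit theory, that transverse stability forces almost every orbit of (1) to synchronize.

The rigorous results known to us concern two maps with slope $2$ or $\pm3$, where the threshold is indeed $\varepsilon_l$ [6,7]. Coexisting synchronized and desynchronized attractors have been seen numerically in a system of four tent maps [8].

Here we treat weakly chaotic maps. Throughout,

$$a=r-1\in(0,1),\qquad \Lambda=\ln(1/a).$$

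We first show that two maps can stay apart forever although $\lambda_T<0$. Next we find the limit of the synchronized basin on a ring of fixed length. These results disprove the fixed-length expectation of [3] and the general claim of [5]. We then take $L\to\infty$ at fixed $r$ and prove the inequality conjectured in [3], with $\varepsilon_{nl}$ defined as the coupling above which synchronization always occurs. In both limits the ratio of the nonlinear to the linear threshold grows like $\Lambda$, and we determine the constant.

For small $a$ the maps resemble electrically coupled integrate-and-fire neurons, whose antiphase states are well known [9,10], and we borrow that vocabulary. The logarithmic threshold is an effect of discrete time: units that are close enough can cross the discontinuity in a single step.

Section 2 treats two maps, Section 3 treats the ring, and Section 4 states what remains open.

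## 2. Two coupled identical maps

We use the same description for every $L$. Put $C=(1-\varepsilon)I+\varepsilon K$, $M=rC$, $y^t=rx^t$ and $z_i^t=f(x_i^t)$. Site $i$ *fires* at time $t$ if $y_i^t\ge1$. If $F_t$ is the set of firing sites, then

$$z^t=y^t-\mathbf 1_{F_t},\qquad y^{t+1}=Mz^t.$$

An *event* is a time at which $F_t\neq\emptyset$. It is *full* if every site fires and *partial* otherwise. The linear evolution up to the next event is a *flight*. A firing site has $1\le y_i<r$, which gives the basic rule:

> **(R)** Two sites that fire together differ by less than $a$.

For two maps, $\varepsilon_l=a/(2r)$. When $\varepsilon_l<\varepsilon<1/2$, the transverse multiplier is $\lambda=r(1-2\varepsilon)=r^{-\beta}$ with $\beta>0$.

**Proposition 1.** *Let $a<h<1$ and suppose that*

$$\frac{\ln[1/(1-h)]}{\ln[(1+h)/r]}\le\beta\le\frac{\ln[(h-a)/a]}{\ln(2r/h)}.\tag{2}$$

*If one of $z_1,z_2$ lies in $[0,a)$ and the other in $[h,1)$, then the same holds after every later event. The maps fire alternately and never synchronize.*

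*Proof.* Put $u=(z_1+z_2)/2$ and $g=|z_1-z_2|$. A flight of $n$ steps ends at the values $r^nu\pm\lambda^ng/2$. Since $r^{n-1}u<1$ and $u\ge h/2$, we have $r^n<2r/h$. Hence

$$\lambda^ng>(h/2r)^\beta(h-a)\ge a,$$

and by (R) only the upper map fires. The other is then at least $1-\lambda^ng$, so it remains to show that $\lambda^n\le1-h$.

Define $s_0$ by $\lambda^{s_0}=1-h$. By (2), $r^{s_0}\le(1+h)/r$. The convex function $r^su+\lambda^sg/2$ is below $1$ at $s=0$. It is also below $1$ at $s_0$, because $u<r/2$ and $g<1$. Therefore $n>s_0$. ∎

Take $r=1.01$, one of the slopes used in [3]. The choices $h=0.5,\ 0.75,\ 0.9,\ 0.97$ satisfy (2) for $\beta$ in $[1.8,2.7]$, $[2.6,4.3]$, $[3.7,5.5]$ and $[5.3,6.2]$ respectively. Thus an open set of initial conditions never synchronizes for every

$$0.015\le\varepsilon\le0.033,\qquad\text{although }\varepsilon_l<0.005.$$

The argument of [5] treats the natural measure as unique and ergodic, and so does not allow for such a second invariant region.

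## 3. Rings with power-law coupling

### 3.1 Linear analysis

The Fourier modes diagonalize $M$, with multipliers $r(1-\varepsilon\mu_k)$, where [2]

$$\mu_k=1-\frac2\eta\sum_{d=1}^{L'}d^{-\alpha}\cos\frac{2\pi kd}{L}.$$

Here $\mu_0=0$ and $0<\mu_k=\mu_{L-k}\le2$ otherwise. For $\alpha=0$ all nonzero $\mu_k$ equal $L/(L-1)$. For $\alpha>0$ the longest waves are strictly the slowest to decay.

**Lemma 2.** *If $\alpha>0$, then $\mu_1<\mu_k$ for $2\le k\le L-2$.*

*Proof.* Put $\psi=\pi/L$. Summation by parts gives

$$\eta(1-\mu_k)=\sum_{n=1}^{L'}c_n\left[\frac{\sin((2n+1)k\psi)}{\sin k\psi}-1\right],$$

where $c_n=n^{-\alpha}-(n+1)^{-\alpha}>0$ for $n<L'$ and $c_{L'}=L'^{-\alpha}$. The last term is the same for all $k\ne0$. It therefore suffices to prove

$$|\sin jk\psi|\,\sin\psi<\sin j\psi\,\sin k\psi\qquad(2\le j,k\le L-2).$$

By symmetry we may assume $j,k\le L/2$. If $jk\ge L$, the right side is at least $4jk/L^2>\psi$. If $jk<L$, the inequality follows from the strict concavity of $u\mapsto\ln\sin e^u$ on $u<\ln\pi$. ∎

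Thus $\varepsilon_l=a/(r\mu_1)$. For $\varepsilon\le1/2$, writing $\kappa=\varepsilon/\varepsilon_l$, the largest transverse multiplier is

$$\lambda=e^{\lambda_T}=1-(\kappa-1)a.$$

For $\alpha<1$, a Riemann sum shows that $\mu_1$ tends to a limit $\mu(\alpha)>0$ as $L\to\infty$.

The direction $\mathbf 1=(1,\dots,1)$ is expanded by $r$, and we use it to estimate volumes. A *line* will mean a set $\{x+s\mathbf 1\}$, with measure $ds$. A *history* is a finite list of event times and firing sets. On a line, the initial conditions with a given history form an interval, on which each $y_i^t$ is affine in $s$ with slope $r^{t+1}$. A subset of the unit cube that meets every line in measure at most $\delta$ has volume at most $L\delta$.

### 3.2 The nonlinear transition at fixed length

In this subsection $L\ge3$ is fixed, and

$$a\to0,\qquad\kappa\to\infty,\qquad\kappa/\Lambda\to\theta\in[0,\infty).\tag{3}$$

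Define

$$\tau_k=\ln\frac{L}{L-k},\qquad\theta_1=\frac1{\tau_2},\qquad\theta_2=\frac1{2\tau_1}.$$

Since $(L-1)^2>L(L-2)$, we have $\theta_1<\theta_2$.

**Theorem 3.** *Let $\alpha>0$ and $\theta\ne\theta_1,\theta_2$. In the limit (3), the set of synchronizing initial conditions differs from $\{\bar x<b(\theta)\}$ by a set of vanishing volume, where*

$$b(\theta)=\begin{cases}e^{-1/\theta},&\theta<\theta_1,\\[2pt] \dfrac{L}{L-1}\,e^{-1/\theta},&\theta_1<\theta<\theta_2,\\[6pt] 1,&\theta>\theta_2,\end{cases}$$

*and $b(0)=0$. Outside a set of vanishing volume, the remaining orbits fire forever in groups of one or two sites.*

For independent uniform data, the probability of ever synchronizing thus tends to $\Pr(\bar x<b(\theta))$, whatever the value of $\alpha>0$. If $L\ge5$, then $\theta_1>1/\ln2$, and this probability crosses one half at

$$\varepsilon\sim\varepsilon_l\log_2(1/a).\tag{4}$$

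The crossing is sharp for long rings. By Hoeffding's inequality, the limiting probability is within $\exp[-2L(b-\tfrac12)^2]$ of $0$ below it and of $1$ above it.

We begin with a single flight. Let $P$ be the projection on the modes $\pm1$:

$$(Pv)_j=\frac2L\sum_iv_i\cos\frac{2\pi(j-i)}L.$$

**Lemma 4.** *Fix $c>0$. Let a flight start from $z\in[0,1)^L$ with $c\le\bar z\le1-c$, and put $\tau=\ln(1/\bar z)$. The following hold uniformly in $z$.*

*(i) Its duration satisfies $an=\tau+o(1)$, and it ends at*

$$y=\bar y\,\mathbf 1+\lambda^n\,(Pz+o(1)),\qquad\bar y=1+o(1),$$

*with $\lambda^n=e^{-(1+o(1))\kappa\tau}=a^{\theta\tau+o(1)}$.*

*(ii) Moving $z$ by at most $a$ in the direction $\mathbf 1$ changes $n$ by $O(1)$.*

*Proof.* Put $\gamma=\varepsilon L\min_{i\ne j}K_{ij}$, so that $\gamma/a\to\infty$. Then $C=\gamma J+(1-\gamma)Q$, where $Jz=\bar z\mathbf 1$ and $Q$ is doubly stochastic. Hence

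$$r^n\bar z\le\max_i(M^nz)_i<r^n\left[\bar z+(1-\gamma)^n(1-\bar z)\right].$$

The right side is convex in $n$ and equals $1$ at $n=0$. For small fixed $\delta>0$, it tends to $e^{-\delta}$ at $n=(\tau-\delta)/a$. The two bounds give $an=\tau+o(1)$.

Relative to the modes $\pm1$, any other transverse mode $k$ is damped by a factor at most $e^{-\varepsilon n(\mu_k-\mu_1)}$. This tends to zero by Lemma 2, which proves (i).

For $an$ near $\tau$,

$$M^{n+1}z-M^nz=ar^n\bar z\,\mathbf 1+O(\varepsilon\lambda^n),$$

and $\varepsilon\lambda^n=o(a)$. Every coordinate therefore rises by at least $a/2$ per step. The displacement in (ii) changes it by only $O(a)$. ∎

*Proof of Theorem 3.* Put $\tau_*=\ln(1/\bar x^0)$. After discarding an arbitrarily small volume, we may assume that no site fires at time $0$, and that the following are bounded away from zero:

- $\bar x^0$ and $1-\bar x^0$;
- $|\theta\tau_*-1|$ and $|\theta(\tau_*+\tau_1)-1|$;
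- the differences between the coordinates of $Px^0$.

*Step 1: successive events.* By Lemma 4, a partial event with firing set $F$ leaves $z=\mathbf 1-\mathbf 1_F+o(1)$. These errors do not accumulate, since the lemma is uniform. The next flight has $\tau=\tau_{|F|}+o(1)$ and $Pz=-P\mathbf 1_F+o(1)$.

For $F=\{i\}$, the vector $-P\mathbf 1_F$ is maximal exactly at the two adjacent sites $i\pm L'$ opposite to $i$. For an adjacent pair $F$, it is maximal at exactly one site. If $\theta\tau_{|F|}<1$, then $\lambda^n\gg a$, and (R) shows that only maximizers can fire next.

The tie between $i+L'$ and $i-L'$ is broken by the preceding flight. Suppose that a flight of $n$ steps from $z$ ends with $F=\{i\}$, and that the next flight lasts $n'$ steps. It ends at $y=M^{n+n'}z-M^{n'}\mathbf 1_{\{i\}}$. The last term is symmetric about $i$, so

$$y_{i+L'}-y_{i-L'}=\lambda^{n+n'}\left[(Pz)_{i+L'}-(Pz)_{i-L'}+o(1)\right].\tag{5}$$

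*Step 2: two traps.* If $\theta<\theta_1$, Step 1 shows that a single site or adjacent pair is always followed by a single site or adjacent pair. Once such an event occurs, the orbit never synchronizes.

If $\theta<\theta_2$, suppose that two consecutive events are $\{j\}$ and $\{i\}$, with $j=i\pm L'$. In (5) we then have $Pz=-P\mathbf 1_{\{j\}}+o(1)$, which has a strict minimum at $j$. Site $j$ is therefore below the other candidate by $a^{2\theta\tau_1+o(1)}\gg a$. The next event is again a single site opposite to the previous one, and this repeats forever.

*Step 3: sites very close to the top usually fire.* Consider the first four events, stopping at the first full one. Cut a line into $O(1/a)$ pieces of length $a/r$. On an interval with a common history, the state at the last event varies by less than $a$, because a firing coordinate lies in $[1,r)$. By Lemma 4(ii), the next event has $O(1)$ possible times. Each line thus carries $O(1/a)$ histories.

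Fix a small $\xi>0$. Each history contributes measure $O(a^{1+\xi})$ to the set where $\max_iy_i<1+a^{1+\xi}$ at one of these events. Outside a volume $O(a^\xi)$, therefore, every site within $a^{1+\xi}$ of the highest one fires.

*Step 4: a full event usually leads to synchronization.* After a full event all $z_i$ lie in $[0,a)$. Nothing fires during the next $n_0=\lfloor\Lambda/\ln r\rfloor$ steps. As long as all events are full, the mean $u=\bar z$ evolves under $f$, and after $n$ steps $|y_i-\bar y|\le\sqrt L\,a\lambda^n$. A first partial event at step $n$ requires

$$|rf^{n-1}(u)-1|\le\sqrt L\,a\lambda^n.$$

By Parry's formula [11], $f$ has an unnormalized invariant density between $1$ and $r/a$. Hence taking a preimage under any iterate of $f$ increases Lebesgue measure by a factor at most $r/a$. The exceptional values of $u$ have total measure at most

$$2\sqrt L\sum_{n>n_0}\lambda^n\le a^{(1+o(1))\kappa}.$$

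This still tends to zero after multiplication by the $O(1/a)$ histories.

*Step 5: conclusion.* If $\theta\tau_*>1$, the first event is full, by Lemma 4 and Step 3. If $\theta\tau_*<1$, only the maximizer of $Px^0$ fires, and there are three cases.

- If $\theta<\theta_1$, the orbit is in the first trap.
- Let $\theta_1<\theta<\theta_2$. If $\theta(\tau_*+\tau_1)<1$, then (5) makes the second event a single opposite site, and the orbit is in the second trap. Otherwise both opposite sites fire, by Step 3. The third event is then full, because $\theta\tau_2>1$.
- Let $\theta>\theta_2$. A partial event with at least two sites is followed by a full one. After two single events, the highest site is one of the two candidates in (5). They differ by at most $a^{2\theta\tau_1+o(1)}$, so both fire. One of the first four events is therefore full.

Step 4 turns these alternatives into the stated formula for $b$. ∎

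For $\alpha=0$, Lemma 4 holds with $P=I-J$, and the same method gives bounds. Typical data with $\theta\tau_*>1$ synchronize, by Steps 3 and 4.

If instead $\theta(\tau_*+1)<1$, typical data fire forever, one site at a time, in their initial cyclic order. Indeed, the difference between two sites is multiplied by $\lambda$ at each step and is unaffected by the firing of other sites. The site whose turn has come exceeded any given rival by an amount of order one, either initially or just after that rival last fired. Since $(L-1)\tau_1<1$, this was at most $(\tau_*+1)/a$ steps earlier. The difference is still much larger than $a$, and (R) applies.

### 3.3 The nonlinear transition in the thermodynamic limit

We now fix $r$, take $0\le\alpha<1$, and let $L\to\infty$ with independent uniform initial data. Put $\rho=r(1-\varepsilon)$, with $\varepsilon<1$. The limit is the usual self-consistent dynamics [12]:

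$$Z^0=f(U),\qquad Y^{t+1}=r\,\mathbb EZ^t+\rho\,(Z^t-\mathbb EZ^t),\qquad Z^{t+1}=Y^{t+1}\bmod1,\tag{6}$$

where $U$ is uniform on $[0,1)$.

To see this, drive a copy of (6) by each $x_i^0$. Since $\sum_jK_{ij}^2\le1/\eta\to0$, the weighted averages of these independent copies converge to $\mathbb EZ^t$. Thus $\mathbb E|z_i^t-Z_i^t|\to0$ implies $\mathbb E|y_i^{t+1}-Y_i^{t+1}|\to0$. The variable $Y^{t+1}$ is piecewise affine in $U$ with nonzero slope, so it has no atom at $1$, and the induction continues. Consequently, for each $t\ge1$,

$$S(t)\to S_\infty(t)=\mathbb E|Y^t-\mathbb EY^t|/r\quad\text{in probability}.$$

The bisection procedure of [3] presupposes a single crossing. Without assuming this, we define

$$\varepsilon_{nl}=\sup\Big\{\varepsilon<1:\ \liminf_{T\to\infty}\langle S_\infty\rangle_T>0\Big\}.$$

**Theorem 5.**

*(a) For every sufficiently small $a$, there is a set $E_r$ of couplings, of positive Lebesgue measure, such that for $\varepsilon\in E_r$*

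$$\log_2(1/a)-2<\varepsilon/a<\log_2(1/a),\qquad\liminf_{T\to\infty}\langle S_\infty\rangle_T=\frac{1+o(1)}{2\Lambda}.$$

*(b) If $\alpha=0$ and $\varepsilon\in E_r$, the probability that the finite system ever synchronizes tends to zero as $L\to\infty$.*

*(c) Fix $D>0$ and let $a_0\to0$. For all $a\in[a_0,2a_0]$ outside a fraction $O(2^{-D})+o(1)$, we have $S_\infty(t)\to0$ for every $\varepsilon\ge a[\log_2(1/a)+D]$.*

Since $\varepsilon_l\to a/(r\mu(\alpha))$, part (a) gives $\varepsilon_{nl}>\varepsilon_l$ for each $\alpha<1$ and all $r$ close enough to one. Together with (c), it gives, for most such slopes,

$$\varepsilon_{nl}=a\,[\log_2(1/a)+O(1)].\tag{7}$$

The proof of (a) chooses the coupling so that the population divides into two nearly equal groups. It then removes the couplings for which a group later straddles the discontinuity. This second step is an elementary form of parameter exclusion [13].

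*Proof of (a).* Label each unit by $v=Z^0$. The labels have density $2/r$ on $[0,a)$ and $1/r$ on $[a,1)$, and mean $m=r/2-a/r$. Let $\chi_s(v)$ indicate firing at time $s$, and put $p_s=\mathbb E\chi_s$. Then

$$Y^t(v)=r^tm+\rho^t(v-m)-\sum_{1\le s<t}\left[r^{t-s}p_s+\rho^{t-s}(\chi_s(v)-p_s)\right].\tag{8}$$

During a flight, $\sup Y$ is a convex function of time and starts at a value at most $1$. To exclude earlier firing, it is enough to check that it is below $1$ at the step before an event.

*The first event.* Choose $n_1$ so that $r^{n_1}m=1-\zeta a$ with $1\le\zeta\le2$. Then $n_1=(\ln2)/a+O(1)$. Parametrize the coupling by

$$W=\rho^{n_1}/a\in[5\zeta/2,\ 8\zeta/3].$$

This gives $\varepsilon/a=\log_2(1/a)+1-\log_2W+o(1)$, which lies in the stated range.

At time $n_1-1$,

$$\sup Y=1-a\,(\zeta+1-W/2+o(1))<1.$$

At time $n_1$, the labels $v\ge v_1=m+\zeta/W$ fire. Their mass is

$$p=(1-v_1)/r=\tfrac12-\zeta/W+O(a).$$

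Up to $O(a)$, it runs from $1/10$ to $1/8$ as $W$ varies.

*The second event.* Choose $n_2$ with $r^{n_2}=9/8+O(a)$. Put $T_0=n_1+n_2$ and $\sigma=\log_2(9/8)$. Then $\rho^{n_2}\asymp a^\sigma$ and $\rho^{T_0}\asymp a^{1+\sigma}$. If the flight lasts until $T_0$, the top of the unfired labels reaches

$$H(W)=r^{n_2}(1-\zeta a-p)+\rho^{n_2}(p+\zeta a).$$

This function crosses $1$ near $p=1/9$, and $H'=-\frac98\zeta/W^2+o(1)$. Put

$$q=\frac{H-1}{r\rho^{T_0}}.$$

On a subinterval of $W$, the quantity $q$ ranges monotonically over $\mathcal I=[\frac12-a,\frac12+a]$, with $|dW/dq|\asymp a^{1+\sigma}$. We use $q\in\mathcal I$ as the parameter.

Now $H=1+o(a)$, and one step earlier the top was at $1-a+o(a)$. The labels that fired at $n_1$ are lower than $H$ by $(1+o(1))\rho^{n_2}$. Hence the second event occurs at $T_0$, and exactly the group $B=[v_1-rq,v_1)$ fires. Its mass is $q$. Let $A$ be the complementary group. After this event, $Z\in[0,a)$ on $B$ and $Z=1-O(a^\sigma)$ on $A$. In particular $\mathbb EZ=\frac12+O(a^\sigma)$.

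*Alternation.* Let $T_1<T_2<\cdots$ be the later events. A flight from a state of the kind just described lasts $n=n_1+O(a^{\sigma-1})$ steps. This follows from

$$r^n\mathbb EZ\le\sup Y\le r^n\mathbb EZ+\rho^n(1-\mathbb EZ)$$

and the convexity of the right side. Consequently $\rho^n=(1+o(1))Wa$. At the end of the flight, the distance between the groups lies between $2a$ and $6a$. By (R), only labels of the upper group fire.

If that whole group fires, we obtain a state of the same kind, with the groups exchanged and $a^\sigma$ improved to $a$. Thus the groups fire alternately until one of them is split.

Each flight ends with $r^n\mathbb EZ=1+O(a)$. As $q$ varies, the starting mean of any of these flights varies by $O(a)$. Hence there is an absolute constant $N\ge1$ such that $(T_1,\dots,T_k)$ has at most $N^k$ possible values. At times $T_k-1$ and $T_k$, both groups have diameter at most

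$$d_k=O(a^\sigma)\,(6a)^k.$$

*Exclusion.* The label $1/5$ always lies in $A$, and $3/5$ always lies in $B$. Put

$$\delta_k=a^{1+\sigma/2}(2N)^{-k}.$$

Retain $q$ if, for every $k\ge1$, the chosen label of the upper group is at distance at least $\delta_k$ from $1$ at times $T_k-1$ and $T_k$. For small $a$ we have $d_k\le\delta_k/2$ for all $k$. By induction, no group is ever split for a retained $q$.

Freeze the times $T_1,\dots,T_k$ in (8). The mass $p_{T_j}$ equals $q$ for even $j$ and $1-q$ for odd $j$. For either chosen label and $t\in\{T_k-1,T_k\}$, differentiation gives, throughout $\mathcal I$,

$$\frac{\partial Y^t}{\partial q}=-r^{t-T_0}\left[\sum_{j=0}^{k-1}(-1)^jr^{T_0-T_j}+o(1)\right].$$

The error is uniform in $k$. Indeed, $dW/dq=o(1)$, and the terms containing powers of $\rho$ decrease geometrically from $O(a)$.

The alternating sum is at least $1-r^{T_0-T_1}=\frac12+o(1)$. The derivative therefore has modulus at least $1/3$, and the excluded values of $q$ have measure at most

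$$\sum_{k\ge1}12N^k\delta_k=12a^{1+\sigma/2}=o(|\mathcal I|).$$

Let $E_r$ consist of the couplings that correspond to retained $q$.

For these couplings, $S_\infty(T_k+n)=(\frac12+o(1))\rho^n$ during each flight. Its sum over the flight is $(1+o(1))/(2\varepsilon)$. Dividing by the duration, which is asymptotic to $(\ln2)/a$, gives the stated average. ∎

*Proof of (b).* Fix $a$ and $\varepsilon\in E_r$. Formula (8) holds exactly for the finite system, with empirical averages and with $\rho$ replaced by

$$\rho_L=r\left(1-\frac{\varepsilon L}{L-1}\right).$$

With probability tending to one, the empirical distribution function of the labels is uniformly within $L^{-1/3}$ of its limit. We restrict attention to such data.

For large $L$, the events at $n_1$ and $T_0$ occur as above, with masses and label thresholds changed by $O(L^{-1/3})$. While the later events agree with those of the limit, (8) bounds the position errors up to $T_k$ by $O(3^kL^{-1/3})$. These errors are $o(\delta_k)$ for

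$$k\le k_L=\left\lfloor\frac{\ln L}{4\ln(6N)}\right\rfloor.$$

So neither group is split during the first $k_L$ events after $T_0$.

The alternation argument continues to apply until the first split. A first split at $T_k$ requires a specified site of the upper group to be within $d_k$ of $1$.

On a line, the order of the sites is determined by the preceding history. Each of the firing sets at times $0$, $n_1$ and $T_0$ therefore has at most $L+1$ possibilities. There are at most $(L+1)^3N^k$ histories leading to $T_k$, and each contributes measure at most $2d_k$. The probability of a later split is at most

$$2L(L+1)^3\sum_{k>k_L}N^kd_k=O\!\left(L^4(6Na)^{k_L}\right).$$

This tends to zero provided $a<(6N)^{-17}$. Without a split, the groups alternate forever. ∎

*Proof of (c).* Put $m_t=f^t(m)$. While all events after time $0$ are full, $\mathbb EZ^t=m_t$ and the population has diameter at most $\rho^t$. It suffices to exclude partial events.

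Put $\nu=\ln(1/m)/\ln r$ and $n=\lceil\nu\rceil$. For every coupling under consideration,

$$\rho^{n-1}\le(2+o(1))\,2^{-D}a.$$

At times $n-1$ and $n$, the mean is at distance at least $(1+o(1))\,a\operatorname{dist}(\nu,\mathbb Z)$ from $1$. The first event is thus full whenever $\operatorname{dist}(\nu,\mathbb Z)>3\cdot2^{-D}$. Since $-d\nu/da\asymp a_0^{-2}$, this excludes a fraction $O(2^{-D})$ of the slopes.

Now put $\Lambda_0=\ln(1/a_0)$ and $n_0=\lfloor\ln(1/2a_0)/(2a_0)\rfloor$. A full event is followed by at least $n_0$ steps without firing. A first partial event at a later time $t$ therefore requires $t>n_0$ and

$$|rm_{t-1}-1|\le\rho^t\le e^{-a_0\Lambda_0t}.\tag{9}$$

The orbit $m_t$ fires at most once in any block of $n_0$ steps. As $r$ varies, it has at most

$$(n_0+1)^{t/n_0+1}\le(n_0+1)e^{3a_0t}$$

histories of length $t$.

Within a history, derivatives with respect to $r$ obey $m_t'=rm_{t-1}'+m_{t-1}$. There is no firing in the first four steps, and $m_0'=-\frac12+o(1)$, so $m_4'=\frac32+o(1)$. After that the derivative increases. By induction, each history occupies an interval of slopes, on which $(rm_{t-1})'\ge1$ for $t\ge5$.

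The slopes satisfying (9) for some $t>n_0$ have measure at most

$$2(n_0+1)\sum_{t>n_0}e^{-(\Lambda_0-3)a_0t}=o(a_0).$$

This exceptional set does not depend on $\varepsilon$. ∎

The set $E_r$ is thin. If we ask only for a positive volume of initial conditions, permanent desynchronization holds on a whole interval of couplings, at fixed $r$ and for arbitrarily long rings. The proof follows the usual construction of stable manifolds for maps with singularities [14].

**Proposition 6.** *Fix $0\le\alpha<1$. There are $\kappa_0,a_0>0$ with the following property. If $a<a_0$, if $\kappa_0a\le\varepsilon\le a\Lambda/3$, and if $L$ is any odd multiple of $3$, then a set of initial conditions of positive volume never synchronizes.*

*Proof.* Configurations of spatial period three evolve as a three-site ring with transverse multiplier $r(1-\varepsilon\mu_{L/3})$. We have $0<\inf_L\mu_1\le\mu_{L/3}\le2$. For large $\kappa_0$ and small $a_0$, the coupling ratio of this reduced ring is therefore as large as we wish and at most $0.7\Lambda$.

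Since $0.7<1/\ln3$, the first trap of Theorem 3 applies, uniformly in these parameters. It captures a segment of a line, of length $a/r$, near $(0.3,0.5,0.7)$. All flights last between $1/(3a)$ and $2/a$ steps. As in Step 3, the segment has at most $N^k$ histories of $k$ events, for some absolute constant $N$.

Perturb a point of the segment in the full ring by any vector orthogonal to $\mathbf 1$ of Euclidean norm at most $\delta$. The two histories can first differ at time $t$ only if some unperturbed $y_i^t$ is within $r\delta\lambda^t$ of $1$. The points of the segment for which this ever happens have measure

$$O(\delta/a)\sum_{k\ge1}N^ke^{-(k-1)(\kappa-1)/3}.$$

The series converges when $\kappa_0$ is large. For small $\delta$, at least half of the segment keeps its history under all these perturbations. Fubini's theorem gives a positive volume. ∎

### 3.4 Properties of the transition

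Theorem 3 also shows that the order parameter does not vanish continuously along the desynchronized orbits.

On a trapped orbit, each event involves a fraction $p\le2/L$ of the sites and leaves

$$\frac1L\sum_i|z_i-\bar z|=2p(1-p)+o(1).$$

For every vector $v$ we have $\|Cv\|_1\ge(1-2\varepsilon)\|v\|_1$. The sum of $S$ over the next flight is therefore at least $[p(1-p)+o(1)]/\varepsilon$. That flight lasts at most $[p/(1-p)+o(1)]/a$ steps. Hence, outside a set of vanishing volume, either $S(t)\to0$ or

$$\liminf_{T\to\infty}\langle S\rangle_T\ge\left[\left(1-\frac2L\right)^2-o(1)\right]\frac a\varepsilon.$$

The right side varies smoothly through (4) and is positive there. The transition takes place by a transfer of initial conditions between two behaviours whose order parameters are separated by a gap. In this sense it is discontinuous, as the simulations of [3] suggested.

## 4. Conclusions

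For weakly chaotic Bernoulli maps, a negative transverse exponent does not imply synchronization, however long one waits. A finite jump lets the population divide into groups that cross the discontinuity in turn. For typical data, this ends when the coupling contracts their spread below $r-1$ during the time needed to double the mean. That balance gives the factor $\log_2[1/(r-1)]$ in (4) and (7). The threshold (4) is proportional to $\varepsilon_l$, whereas (7) does not depend on $\alpha$, so the order of the limits matters.

Several questions remain open. Theorem 5 locates the largest desynchronizing couplings, but does not show that uniform data fail to synchronize at most smaller couplings when $r$ is fixed and $L\to\infty$. Its infinite-time statement (b) is proved only for global coupling. Finally, our estimates do not reach the slope $r=1.1$ used in most simulations of [3,5], nor the steep continuous maps considered in [3].
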